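\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ER}{\mathbb{R}}
\newcommand{\EC}{\mathbb{C}}
\newcommand{\Obar}{\overline{\Omega}}
\newcommand{\Vbar}{\overline{V}}

\title{Convexity of the K\"ahler-Einstein Potential\\ via a Two-Point Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu and Sheng proved that the potential of the complete K\"ahler-Einstein metric on a bounded strictly convex domain in $\EC^n$ is strictly convex. We give a short proof which does not differentiate the equation, needs no boundary regularity of the solution, and yields an explicit lower bound for the real Hessian.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\EC^n$ be a bounded strictly pseudoconvex domain. Its complete K\"ahler-Einstein metric is $(u_{i\bar j})$, where $u$ is a smooth strictly plurisubharmonic function with
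\begin{align}
\label{eq:KE}
\left\{
\begin{array}{ll}
\det(u_{i\bar j})=e^{(n+1)u}&\text{in }\Omega,\\
u(z)\to+\infty&\text{as }z\to\partial\Omega.
\end{array}
\right.
\end{align}
Cheng and Yau \cite{CY80} constructed this solution. They also showed that $e^{-u}\in C^{n+3/2-\delta}(\Obar)$ for every $\delta>0$ when $\partial\Omega$ is $C^k$ with $k\geq\max(3n+6,2n+9)$.

For such $k$, Hu and Sheng \cite{HS26} proved that $u$ is strictly convex if $\Omega$ is strictly convex. Here, as in their proof, a domain is \emph{strictly convex} if it is convex and its boundary has positive principal curvatures, and $u$ is \emph{strictly convex} if its real Hessian $D^2_{\ER}u$ is positive definite. We prove their theorem in the following quantitative form.

\begin{theorem}
\label{thm:main}
Let $\Omega\subset\EC^n$ be a bounded strictly convex domain with $C^2$ boundary, and let $1/R$ be the minimum of the principal curvatures of $\partial\Omega$. Then the solution $u$ of \eqref{eq:KE} is strictly convex. More precisely,
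\begin{align}
D^2_{\ER}u\geq\frac{n}{(n+1)R^2}\,I\qquad\text{in }\Omega.
\end{align}
\end{theorem}

On a ball of radius $R$ the Hessian at the center is $2R^{-2}I$, so the constant is sharp up to a factor of at most $4$.

The proof in \cite{HS26} differentiates \eqref{eq:KE} twice to obtain a differential inequality for a Schur complement $M$ of the Hessian. It then uses the boundary regularity of Cheng and Yau to make $M$ positive near $\partial\Omega$. The same matrix computation is developed further in \cite{CHS26a,CHS26b}. Another approach to strict convexity combines a constant rank theorem \cite{CF85,BG09} with a deformation of the domain; see \cite{CLM26,LX26} for complex Hessian equations. For $n=1$ the convexity of $u$ is classical \cite{CF85,G90}. The analogous property of the logarithm of the Bergman kernel is proved in \cite{X24}.

Our proof consists of a Schwarz lemma for holomorphic maps $\Omega\times\Omega\to\Omega$, applied to one explicit map. The midpoint map would give convexity. A strictly convex domain leaves room to stretch the midpoint map slightly, and the Jacobian of the stretch gives strict convexity.

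Two classical ideas enter. Maximizing a function of two points is the concavity maximum principle of Korevaar \cite{Ko83} and Kennington \cite{Ke85}, and Lemma \ref{lem:linear} plays the role of the inverse convexity condition of Alvarez, Lasry and Lions \cite{ALL97}. Maximizing a ratio of volume forms, after a dilation that keeps the maximum away from the boundary, is the method of Ahlfors \cite{A38}, extended to higher dimensions in \cite{Y78,MY83} among others. We have not found the two-point inequality, or the stretched midpoint map, in the literature.

\section{Proof of the Main Theorem}
\label{sec:main}
Write
\begin{align}
\label{eq:K}
K=\det(u_{i\bar j})=e^{(n+1)u}.
\end{align}
In subsection \ref{sec:schwarz} we compare the values of $K$ at $x$, $y$ and $F(x,y)$ for a holomorphic map $F$. In subsection \ref{sec:map} we choose $F$ and read off the theorem.

\subsection{A Two-Point Schwarz Lemma}
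\label{sec:schwarz}
\begin{lemma}
\label{lem:schwarz}
Let $u$ solve \eqref{eq:KE} on a bounded domain $\Omega$. Let $F:\EC^n\times\EC^n\to\EC^n$ be holomorphic with $F(\Obar\times\Obar)\subset\Omega$, and let $F_x,F_y$ be its two partial Jacobian matrices. Then
\begin{align}
\label{eq:schwarz}
K(F(x,y))^2\,|\det 2F_x|^2\,|\det 2F_y|^2\leq K(x)K(y)\qquad\text{for all }x,y\in\Omega.
\end{align}
\end{lemma}

\begin{proof}
Let $Q$ be the left side divided by the right side. The left side is bounded, because $F(\Obar\times\Obar)$ is a compact subset of $\Omega$. The right side tends to $+\infty$ at the boundary of $\Omega\times\Omega$. So, unless $Q\equiv0$, it has a positive maximum at some $(x,y)\in\Omega\times\Omega$. Near this point the two determinants are holomorphic and nonzero, so
\begin{align*}
\log Q=(n+1)\bigl[\,2u(F(x,y))-u(x)-u(y)\,\bigr]+\text{a pluriharmonic function}.
\end{align*}
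Let $A,B,C$ be the complex Hessians of $u$ at $x$, $y$, $F(x,y)$, viewed as Hermitian forms. The complex Hessian of $\log Q$ is nonpositive at the maximum, which means that
\begin{align*}
2\,C(F_x\xi+F_y\eta)\leq A(\xi)+B(\eta)\qquad\text{for all }\xi,\eta\in\EC^n.
\end{align*}
Lemma \ref{lem:linear}, with $S=2F_x$ and $T=2F_y$, gives
\begin{align*}
(\det C)^2\,|\det 2F_x|^2\,|\det 2F_y|^2\leq\det A\,\det B.
\end{align*}
By \eqref{eq:K}, this says that the maximum of $Q$ is at most $1$.
\end{proof}

\subsection{Proving the Result by Stretching the Midpoint Map}
\label{sec:map}
By Blaschke's rolling theorem \cite[\S3.2]{S14}, a convex body whose $C^2$ boundary has principal curvatures at least $1/R$ lies in each closed ball of radius $R$ tangent to it from the inner side. Thus $\Obar$ is an intersection of closed balls of radius $R$. Let $x,y\in\Obar$ and $w=(x+y)/2$. If $p$ is the center of one of these balls, the parallelogram law gives
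\begin{align*}
|w-p|\leq\sqrt{R^2-\tfrac14|x-y|^2}\leq R-\frac{|x-y|^2}{8R}.
\end{align*}
Hence
\begin{align}
\label{eq:room}
w+\zeta\in\Obar\qquad\text{whenever }|\zeta|\leq\frac{|x-y|^2}{8R}.
\end{align}

Take any point of $\Omega$ as the origin, and let $\nu\in\EC^n$ be any unit vector. With $\langle z,\nu\rangle=\sum_j z_j\overline{\nu_j}$, define the holomorphic map
\begin{align}
F(x,y)=\left(1+\frac{\langle x-y,\nu\rangle^2}{16R^2}\right)\frac{x+y}{2}.
\end{align}
Since $|w|\leq\operatorname{diam}\Omega\leq2R$, \eqref{eq:room} shows that $F(\Obar\times\Obar)\subset\Obar$. For $0<\lambda<1$ we have $\lambda\Obar\subset\Omega$, so Lemma \ref{lem:schwarz} applies to $\lambda F$.

At $(x,y)=(t\nu,-t\nu)$, with $t$ real and small, we have $x+y=0$. Therefore
\begin{align*}
F=0,\qquad 2F_x=2F_y=\left(1+\frac{t^2}{4R^2}\right)I.
\end{align*}
Evaluating \eqref{eq:schwarz} for $\lambda F$ at this point and letting $\lambda\to1$, we obtain
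\begin{align*}
K(0)^2\left(1+\frac{t^2}{4R^2}\right)^{4n}\leq K(t\nu)K(-t\nu),
\end{align*}
that is,
\begin{align}
u(t\nu)+u(-t\nu)-2u(0)\geq\frac{4n}{n+1}\log\left(1+\frac{t^2}{4R^2}\right).
\end{align}
Dividing by $t^2$ and letting $t\to0$ gives $D^2_{\ER}u(0)(\nu,\nu)\geq n/((n+1)R^2)$. The origin and $\nu$ were arbitrary, so Theorem \ref{thm:main} is proved. \qed

\section{Extension to All Bounded Convex Domains}
This section is not needed for Theorem \ref{thm:main}. It shows that positivity of the Hessian holds with no assumption on the curvature or smoothness of $\partial\Omega$. The function $m$ below and inequality \eqref{eq:m} are due to Hu and Sheng \cite{HS26}, in whose notation $m=M_{p\bar q}s^p\overline{s^q}$. We give a short derivation of that inequality.

\begin{theorem}
If $u$ is a smooth solution of \eqref{eq:KE} on a bounded convex domain $\Omega$, then $D^2_{\ER}u>0$ in $\Omega$.
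\end{theorem}

\begin{proof}
Assume $0\in\Omega$. Applying Lemma \ref{lem:schwarz} to $\lambda(x+y)/2$ and letting $\lambda\to1$ shows that $u$ is convex.

Fix $s\in\EC^n\setminus\{0\}$. Extend $D^2_{\ER}u$ complex bilinearly, and put
\begin{align*}
m(z)=\min_{t\in\EC^n}D^2_{\ER}u(z)(V,\Vbar),\qquad V=s^j\partial_j+t^j\partial_{\bar j}.
\end{align*}
The quadratic part in $t$ is positive definite, so $m$ is smooth. By convexity, $m\geq0$. We claim that
\begin{align}
\label{eq:m}
u^{i\bar j}m_{i\bar j}\leq(n+1)m.
\end{align}
After a complex affine change of coordinates, which only adds a constant to $\log\det(u_{i\bar j})$, it suffices to check this at $0$ with $u_{i\bar j}(0)=\delta_{ij}$. Let $V$ be the minimizer at $0$, regarded as a constant vector field. Set $c_{jk}=u_{\Vbar j\bar k}(0)$, $|c|^2=\sum|c_{jk}|^2$ and $\Delta=\sum\partial_j\partial_{\bar j}$. Differentiating the logarithm of \eqref{eq:KE} along $V$ and $\Vbar$ gives
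\begin{align*}
\Delta u_{V\Vbar}(0)=(n+1)m(0)+|c|^2.
\end{align*}
Let $W(z)=V-\sum_{j,k}\overline{c_{jk}}\,\bar z_j\,\partial_{\bar k}$ and $f=D^2_{\ER}u(W,\overline W)$. Then $f\geq m$ with equality at $0$, so
\begin{align*}
\Delta m(0)\leq\Delta f(0)=\Delta u_{V\Vbar}(0)-2|c|^2+|c|^2=(n+1)m(0).
\end{align*}
This proves \eqref{eq:m}.

At a minimum point of $u-|z|^2$ we have $D^2_{\ER}u\geq2I$, and hence $m>0$ there. The strong maximum principle \cite[Theorem 3.5]{GT01} now gives $m>0$ throughout $\Omega$. Taking $t=\bar s$, we get $D^2_{\ER}u(V,V)>0$ for every real vector $V\neq0$.
\end{proof}

\appendix
\section{A Linear Algebra Lemma}
\begin{lemma}
\label{lem:linear}
Let $A,B,C$ be positive definite Hermitian forms on $\EC^n$, and let $S,T$ be complex $n\times n$ matrices such that
\begin{align*}
C(S\xi+T\eta)\leq2A(\xi)+2B(\eta)\qquad\text{for all }\xi,\eta\in\EC^n.
\end{align*}
Then $(\det C)^2\,|\det S|^2\,|\det T|^2\leq\det A\,\det B$.
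\end{lemma}

\begin{proof}
Write $A(\xi)=|a\xi|^2$, $B(\xi)=|b\xi|^2$ and $C(\xi)=|c\xi|^2$ with invertible matrices $a,b,c$. Put $X=cSa^{-1}$ and $Y=cTb^{-1}$. The hypothesis says that the $n\times2n$ matrix $(X\ \ Y)$ has operator norm at most $\sqrt2$, so $XX^*+YY^*\leq2I$. Taking the trace, the $2n$ nonnegative eigenvalues of $XX^*$ and $YY^*$ have sum at most $2n$. By the arithmetic-geometric mean inequality, their product $|\det X|^2|\det Y|^2$ is at most $1$. This is the assertion, since $\det A=|\det a|^2$, and likewise for $B$ and $C$.
\end{proof}

\begin{thebibliography}{CHS26b}

\bibitem[A38]{A38} L. V. Ahlfors, {\em An extension of Schwarz's lemma}. Trans. Amer. Math. Soc. 43 (1938), 359--364.

\bibitem[ALL97]{ALL97} O. Alvarez, J.-M. Lasry, P.-L. Lions, {\em Convex viscosity solutions and state constraints}. J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem[BG09]{BG09} B. Bian, P. Guan, {\em A microscopic convexity principle for nonlinear partial differential equations}. Invent. Math. 177 (2009), 307--335.

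\bibitem[CF85]{CF85} L. Caffarelli, A. Friedman, {\em Convexity of solutions of semilinear elliptic equations}. Duke Math. J. 52 (1985), 431--456.

\bibitem[CHS26a]{CHS26a} H. Chen, J. Hu, L. Sheng, {\em Power convexity of solutions to the complex Monge-Amp\`ere equation $\det(u_{i\bar j})=1$ in complex dimension two}. arXiv:2607.06895.

\bibitem[CHS26b]{CHS26b} H. Chen, J. Hu, L. Sheng, {\em Pogorelov interior estimates and a Liouville theorem for the complex Monge-Amp\`ere equation}. arXiv:2609.18265.

\bibitem[CLM26]{CLM26} C. Chen, J. Li, X.-N. Ma, {\em Brunn-Minkowski inequality for the first complex $\sigma_2$-Hessian eigenvalue}. arXiv:2606.25678.

\bibitem[CY80]{CY80} S.-Y. Cheng, S.-T. Yau, {\em On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}. Comm. Pure Appl. Math. 33 (1980), 507--544.

\bibitem[G90]{G90} B. Gustafsson, {\em On the convexity of a solution of Liouville's equation}. Duke Math. J. 60 (1990), 303--311.

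\bibitem[GT01]{GT01} D. Gilbarg, N. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem[HS26]{HS26} J. Hu, L. Sheng, {\em Convexity of the potential function of the Einstein-K\"ahler metric on a convex domain}. arXiv:2603.10530.

\bibitem[Ke85]{Ke85} A. U. Kennington, {\em Power concavity and boundary value problems}. Indiana Univ. Math. J. 34 (1985), 687--704.

\bibitem[Ko83]{Ko83} N. J. Korevaar, {\em Convex solutions to nonlinear elliptic and parabolic boundary value problems}. Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem[LX26]{LX26} J. Li, S. Xu, {\em Strict convexity for solution of Liouville-type Dirichlet problems}. arXiv:2607.12849.

\bibitem[MY83]{MY83} N. Mok, S.-T. Yau, {\em Completeness of the K\"ahler-Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}. Proc. Sympos. Pure Math. 39, Part 1 (1983), 41--59.

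\bibitem[S14]{S14} R. Schneider, {\em Convex Bodies: The Brunn-Minkowski Theory}. Second edition, Cambridge Univ. Press, 2014.

\bibitem[X24]{X24} Y. Xiong, {\em Convexity of the Bergman kernels on convex domains}. arXiv:2407.19254.

\bibitem[Y78]{Y78} S.-T. Yau, {\em A general Schwarz lemma for K\"ahler manifolds}. Amer. J. Math. 100 (1978), 197--203.

\end{thebibliography}
\end{document}
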